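# Automatic enrichment and a converse to the martingale convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrone and Van Belle proved that Lévy's upward and downward martingale theorems hold in every topologically enriched functor from standard probability spaces and Markov kernels to Banach spaces. We show that the enrichment hypothesis is automatic whenever the Banach spaces have density less than the continuum, and that this bound is sharp. Linearity is not needed: a functor into regular topological spaces is enriched if and only if its orbits have countable networks. We also prove a converse. For an arbitrary Banach-valued functor, the upward theorem for the dyadic filtration of $[0,1]$ already implies enrichment, and hence both theorems for all monotone nets. Finally, we extend the size criterion to arbitrary probability spaces.

## 1. Introduction

### Setting

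For probability spaces $X,Y$, let $M(X,Y)$ be the set of *Markov operators*: positive operators $k:L^2(X)\to L^2(Y)$ with $k1=1$ and $k^*1=1$. They are contractions. Let $\mathbf M$ be the category of standard Borel probability spaces and Markov operators.

A measure-preserving kernel from $Y$ to $X$ acts on functions as an element of $M(X,Y)$. This identifies $\mathbf M$ with the category $\mathrm{Krn}^{\mathrm{op}}\simeq\mathrm{EKrn}^{\mathrm{op}}$ of [PV]. The one-sided topology of [PV] is the strong operator topology. The two-sided topology is the strong\* topology, in which $k_i\to k$ means that both $k_i\to k$ and $k_i^*\to k^*$ strongly.

Let $F:\mathbf M\to\mathbf{Top}$ be a functor, and write $kx$ for $F(k)(x)$. Each map $x\mapsto kx$ is continuous, but nothing is assumed about the dependence on $k$, not even measurability. Let $I$ be $[0,1]$ with Lebesgue measure, and let $\mathfrak c=2^{\aleph_0}$. For $x\in F(X)$ we use the following terms.

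* The *orbits* of $x$ are $O_Y(x)=\{kx:k\in M(X,Y)\}\subseteq F(Y)$. We write $O(x)=O_I(x)$.
* $F$ is *enriched at $x$* if $k\mapsto kx$ is strong\*-continuous on $M(X,Y)$ for every $Y$. It is *enriched* if this holds at every point.
* *Lévy's theorems hold at $x$* if $E_{\mathcal B_i}x\to E_{\mathcal B_\infty}x$ for every increasing or decreasing net $(\mathcal B_i)$ of sub-σ-algebras of $X$. Here $E_{\mathcal B}\in M(X,X)$ is conditional expectation. In the increasing case $\mathcal B_\infty$ is the join, and in the decreasing case it is the intersection of the null-set completions.

Monotone nets of orthogonal projections converge strong\*, so enrichment at $x$ implies Lévy's theorems at $x$.

### Previous results

Mean convergence of martingales in Bochner spaces is classical; see [Ch]. So is the fact that the Haar system is a basis of every separable rearrangement-invariant function space on $[0,1]$ [LT, §2.c]. Van Belle [VB] gave a categorical treatment of martingale convergence using a metric enrichment.

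The most general functorial result I know is that of Perrone and Van Belle [PV, Theorem 7.2]: *if $F:\mathbf M\to\mathbf{Ban}$ is enriched, then Lévy's theorems hold at every point.* Here $\mathbf{Ban}$ is the category of Banach spaces and bounded linear maps. They verify enrichment directly for $L^p$ and for Bochner spaces.

The closest results on automatic continuity concern groups and other monoids. Ben Yaacov, Berenstein and Melleray [BBM], building on work of Kittrell and Tsankov, proved that every homomorphism from $\mathrm{Aut}(I)$ to a separable topological group is continuous. Elliott et al. [E+] proved automatic continuity for several transformation monoids; see also the survey [MP]. These theorems do not cover non-invertible Markov operators such as conditional expectations, and we do not use them.

### New results

A *network* of a topological space is a family of subsets such that every open set is a union of some of them. Every continuous image of a separable metrizable space has a countable network. Regular spaces are assumed Hausdorff.

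**Theorem A (automatic enrichment).** *Let $F:\mathbf M\to\mathbf{Top}$ be any functor with $F(I)$ regular, and let $x\in F(X)$. The following are equivalent.*

* *(a) $F$ is enriched at $x$.*
* *(b) $O(x)$ has a countable network.*

*If $F(I)$ is metrizable, they are also equivalent to:*

* *(c) $O(x)$ has no discrete subspace of cardinality $\mathfrak c$.*

*In particular, if $F(I)$ is metrizable of density less than $\mathfrak c$, then $F$ is enriched and Lévy's theorems hold at every point.*

Thus, for separable Banach spaces, the word "enriched" can be deleted from [PV, Theorem 7.2]. Theorem A also applies to nonlinear functors and to non-metrizable values. It contains the Bochner case for every Banach space $V$ and $p<\infty$, because the orbit of $f\in L^p(X;V)$ lies in $L^p(I;V_0)$ for a separable subspace $V_0$.

Let $D_m\in M(I,I)$ be conditional expectation on the dyadic intervals of length $2^{-m}$. The next theorem has no standing assumption on size.

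**Theorem B (converse).** *Let $F$ be any functor from $\mathbf M$ to $\mathbf{Ban}$, or more generally to metric spaces and Lipschitz maps. The following are equivalent.*

* *(a) All maps $k\mapsto kx$ are continuous for the strong operator topology.*
* *(b) $F$ is enriched.*
* *(c) Lévy's theorems hold at every point.*
* *(d) $D_mx\to x$ for every $x\in F(I)$.*
* *(e) Every orbit $O(x)$ is separable.*
* *(f) Every orbit $O(x)$ has density less than $\mathfrak c$.*

The restriction to standard spaces can also be removed. Let $\mathbf M_{\rm all}$ be the category of all probability spaces and Markov operators. Let $w(Y)\ge\aleph_0$ be the density character of $L^2(Y)$.

**Theorem C.** *A functor $F$ from $\mathbf M_{\rm all}$ to metrizable spaces and continuous maps is enriched if and only if $\operatorname{dens}O_Y(x)\le w(Y)$ for all $x$ and $Y$. In particular, if $\operatorname{dens}F(Y)\le w(Y)$ for all $Y$, then Lévy's theorems hold on every probability space.*

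Section 8 gives two consequences: a Doob-type theorem, and a uniqueness theorem for the enrichment of [PV]. Section 9 gives examples showing sharpness. All convergence is in the topology of $F(X)$; almost sure convergence is not considered.

The proof of Theorem A has three parts. Two branching constructions show that, if the orbit is small, then $k\mapsto kx$ is an iterated pointwise limit of continuous maps. A simultaneous dilation reduces continuity to a question about automorphisms. Baire category then finishes the proof.

## 2. Preliminaries

Outside Section 7, all probability spaces are standard. An *$X$-valued variable* on $\Omega$ is a measure-preserving map $\xi:\Omega\to X$. It defines $J_\xi\in M(X,\Omega)$ by $J_\xi f=f(\xi)$, and $J_\xi^*J_\xi=1$. If $\eta$ is a $Y$-valued variable on the same space, put
$$[\eta,\xi]=J_\eta^*J_\xi\in M(X,Y),\qquad\text{so that}\qquad \langle g,[\eta,\xi]f\rangle=\mathbb E\,g(\eta)f(\xi).$$
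This operator depends only on the law of $(\eta,\xi)$. We obtain the usual bijection between couplings of $Y$ with $X$ and elements of $M(X,Y)$.

We use three standard facts about standard spaces; see [Ka].

* Each one is isomorphic, modulo null sets, to $[0,1]$ with a Borel probability measure.
* Given random variables $\alpha,\beta$, there is a Borel map $\psi$ such that $(\alpha,\psi(\alpha,U))$ has the law of $(\alpha,\beta)$ whenever $U$ is uniform and independent of $\alpha$. In particular, two joint laws can be glued along a common marginal.
* For each $X$ there is an $X$-valued variable on $I$. Fix one and call its operator $J_X$, taking $J_I=1$.

Since $J_Y^*J_Y=1$, the map $F(J_Y)$ embeds $F(Y)$ topologically in $F(I)$, and $O_Y(x)$ in $O(x)$.

Call $x$ *thin* if $O(x)$ has no discrete subspace of cardinality $\mathfrak c$. Then no $O_Y(x)$ has one either. Every $kx$ is also thin, since $O(kx)\subseteq O(x)$.

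**Lemma 1.** *Let $x\in F(X)$ and let $U\subseteq F(Y)$ be open. Let $(\eta_\sigma,\xi_\sigma)$ be a family of $Y$- and $X$-valued variables on $\Omega$ such that $[\eta_\sigma,\xi_\tau]x\in U$ exactly when $\sigma=\tau$. Then the points $J_{\xi_\sigma}x$ are distinct and form a discrete subspace of $O_\Omega(x)$.*

*Proof.* The open set $F(J_{\eta_\sigma}^*)^{-1}(U)$ contains $J_{\xi_\tau}x$ exactly when $\tau=\sigma$. ∎

The next lemma is a conditional form of the usual quantile coupling.

**Lemma 2.** *Realize $X$ on $[0,1]$, and let $k_n\to k$ strongly in $M(X,Y)$. There are variables $\eta,\xi,\xi_n$ with $[\eta,\xi]=k$, $[\eta,\xi_n]=k_n$ and $\mathbb E|\xi_n-\xi|\to0$.*

*Proof.* Let $G_n(y,t)=(k_n1_{[0,t]})(y)$ be the conditional distribution function of the coupling of $k_n$. On $Y\times I$ put
$$\eta(y,u)=y,\qquad \xi_n(y,u)=\inf\{t\in[0,1]:G_n(y,t)\ge u\}.$$
Define $\xi$ from $k$ in the same way. Since $\xi_n\le t$ exactly when $u\le G_n(y,t)$, the joint laws are as required, and
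$$\mathbb E|\xi_n-\xi|=\int_0^1\mathbb E\,\big|1_{\xi_n\le t}-1_{\xi\le t}\big|\,dt=\int_0^1\|(k_n-k)1_{[0,t]}\|_1\,dt.$$
This tends to $0$ by dominated convergence. ∎

## 3. Two branching constructions

In this section $F:\mathbf M\to\mathbf{Top}$ is arbitrary. We write $\sigma|n$ for the first $n$ letters of $\sigma\in\{0,1\}^{\mathbb N}$.

**Lemma 3.** *Let $x\in F(X)$ be thin, and let $\mathcal B_1\subseteq\mathcal B_2\subseteq\cdots$ generate the σ-algebra of $X$ modulo null sets. Then $E_{\mathcal B_n}x\to x$.*

*Proof.* Otherwise, after passing to a subsequence, some open $U\ni x$ contains no $E_{\mathcal B_n}x$.

Choose Borel maps $\pi_n:X\to[0,1]$ generating $\mathcal B_n$ modulo null sets. There is a Borel map $\Psi$ with $\Psi(\pi_1(\omega),\pi_2(\omega),\dots)=\omega$ almost surely. There are also Borel maps $\psi_n$ such that, for independent uniform $V_n$, the recursion
$$r_n=\psi_n(r_1,\dots,r_{n-1},V_n)$$
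produces a sequence with the law of $(\pi_n)$.

Take independent uniform variables $V_s$ indexed by the finite binary words $s$, including the empty word. They live on a standard space. For each $\sigma\in\{0,1\}^{\mathbb N}$, run the recursion using $V_{\sigma|(n-1)}$ at step $n$, and apply $\Psi$. This gives an $X$-valued variable $\xi_\sigma$.

Suppose $\sigma$ and $\tau$ first differ at place $n$. The two runs share their first $n$ steps and use disjoint sets of uniform variables afterwards. So $\xi_\sigma$ and $\xi_\tau$ are conditionally independent given their common values $r_1,\dots,r_n$. Consequently
$$\mathbb E\,g(\xi_\sigma)f(\xi_\tau)=\langle E_{\mathcal B_n}g,E_{\mathcal B_n}f\rangle,$$
that is, $[\xi_\sigma,\xi_\tau]=E_{\mathcal B_n}$. On the other hand, $[\xi_\sigma,\xi_\sigma]=1$. Lemma 1 now contradicts thinness. ∎

Finite probability spaces will always have positive masses.

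**Lemma 4.** *Let $(P,p)$ and $(Q,q)$ be finite, and let $x\in F(P)$ be thin. The map $k\mapsto kx$ on $M(P,Q)$ is continuous at each $k$ whose coupling has all entries positive.*

*Proof.* Otherwise there are $k_n\to k$ and an open $U\ni kx$ containing no $k_nx$. Let $\gamma_n,\gamma$ be the corresponding couplings on $Q\times P$, and put $\mu=q\otimes p$. Choose $0<\delta<1$ with $\gamma\ge\delta\mu$. Pass to a subsequence with $|\gamma_n-\gamma|\le\delta2^{-n}\mu$ entrywise. Then
$$c_0=\frac{\gamma-\delta\mu}{1-\delta},\qquad c_n=\mu+\frac{2^n}{\delta}(\gamma_n-\gamma)\quad(n\ge1)$$
are couplings of $q$ and $p$.

Take the following independent random objects:

* an integer $N$ with $\mathbb P(N=0)=1-\delta$ and $\mathbb P(N=n)=\delta2^{-n}$ for $n\ge1$;
* for each binary word $s$ of length $n\ge0$, a pair $(b_s,a_s)$ with law $c_n$.

Let $s'$ be $s$ with its last letter changed, with $\emptyset'=\emptyset$. Define
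$$\eta_\sigma=b_{\sigma|N},\qquad \xi_\sigma=a_{(\sigma|N)'}.$$
Given $N=0$, the pair $(\eta_\sigma,\xi_\tau)$ has law $c_0$. Given $N=n\ge1$, it has law $c_n$ if $\sigma$ and $\tau$ first differ at place $n$, and law $\mu$ otherwise.

Hence $(\eta_\sigma,\xi_\sigma)$ has law $(1-\delta)c_0+\delta\mu=\gamma$. If $\sigma$ and $\tau$ first differ at place $n$, then $(\eta_\sigma,\xi_\tau)$ has law
$$\gamma+\delta2^{-n}(c_n-\mu)=\gamma_n.$$
Lemma 1 again contradicts thinness. ∎

**Proposition 5.** *Let $x\in F(X)$ be thin. For every $Y$ there are strong\*-continuous maps $\Phi_{m,l}:M(X,Y)\to O_Y(x)$ and maps $\Phi_m:M(X,Y)\to O_Y(x)$ such that, for every $k$,*
$$\Phi_{m,l}(k)\to\Phi_m(k)\quad(l\to\infty),\qquad \Phi_m(k)\to kx\quad(m\to\infty).$$

*Proof.* Choose refining sequences of finite partitions $P_l$ of $X$ and $Q_m$ of $Y$ that generate the σ-algebras modulo null sets. Regard them as finite probability spaces, with inclusion operators $j_l\in M(P_l,X)$ and $i_m\in M(Q_m,Y)$. Between any two spaces, let $\Pi$ denote the Markov operator $f\mapsto(\int f)1$. Put
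$$N_m=(1-\tfrac1m)\,i_mi_m^*+\tfrac1m\Pi,\qquad \Phi_m(k)=N_mkx,\qquad \Phi_{m,l}(k)=N_mkj_lj_l^*x.$$
Lemma 3 gives $j_lj_l^*x\to x$, and therefore the first limit.

For the second limit, let $\mathcal G_m$ be the σ-algebra on $Y\times I$ generated by the second coordinate and the sets $C\times(1/m,1]$, $C\in Q_m$. These σ-algebras increase and generate the product σ-algebra modulo null sets. Let $J\in M(Y,Y\times I)$ be the inclusion. The function $E_{\mathcal G_m}Jf$ equals $i_mi_m^*f$ on $Y\times(1/m,1]$ and equals $\int f$ elsewhere. Thus $J^*E_{\mathcal G_m}J=N_m$. Lemma 3, applied to the thin point $Jkx$, gives
$$N_mkx\to J^*Jkx=kx.$$

Finally, $\Phi_{m,l}(k)=i_m\,r(k)\,(j_l^*x)$, where
$$r(k)=(1-\tfrac1m)\,i_m^*kj_l+\tfrac1m\Pi\in M(P_l,Q_m).$$
The coupling of $r(k)$ has positive entries and depends continuously on $k$. Lemma 4, applied to $j_l^*x$, shows that $\Phi_{m,l}$ is continuous. ∎

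## 4. Lifting convergent sequences to automorphisms

Let $\mathrm{Aut}(\Omega)$ be the group of unitary Markov operators on $L^2(\Omega)$. It is a Polish group in the strong topology, which on it coincides with the strong\* topology.

It is classical that a single Markov operator is a compression of an automorphism. We need to dilate a whole convergent sequence while keeping it convergent. The role of this lemma is similar to that of "property X" in [E+].

**Proposition 6.** *Let $k_n\to k$ strong\* in $M(X,Y)$. There are a standard space $\Omega$, operators $A\in M(Y,\Omega)$ and $B\in M(X,\Omega)$, and a sequence $g_n\to1$ in $\mathrm{Aut}(\Omega)$ such that*
$$k=A^*B,\qquad k_n=A^*g_nB.$$

*Proof.* **Step 1: reduction to a sequence converging to the identity.** Realize $X$ and $Y$ on $[0,1]$. Applying Lemma 2 to $k_n\to k$ and to $k_n^*\to k^*$ gives triples $(\eta,\xi,\xi_n)$ and $(\xi',\eta',\eta_n')$ with
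$$[\eta,\xi]=[\eta',\xi']=k,\qquad [\eta,\xi_n]=[\eta_n',\xi']=k_n,$$
and with $\mathbb E|\xi_n-\xi|+\mathbb E|\eta_n'-\eta'|\to0$.

The pairs $(\eta,\xi_n)$ and $(\eta_n',\xi')$ have the same law. Gluing along it gives, for each $n$, a variable $\eta_n$ such that $(\eta,\xi_n,\eta_n)$ has the law of $(\eta_n',\xi',\eta')$.

Let $Z$ be $[0,1]^2$ with the coupling of $k$ as its measure. Then $\zeta=(\eta,\xi)$ and $\zeta_n=(\eta_n,\xi_n)$ are $Z$-valued variables, and $\mathbb E|\zeta_n-\zeta|\to0$. Put $h_n=[\zeta,\zeta_n]\in M(Z,Z)$. For continuous $f$,
$$\|h_nf-f\|_2\le\|f(\zeta_n)-f(\zeta)\|_2\to0,$$
so $h_n\to1$ strongly. The operators $a\in M(Y,Z)$ and $b\in M(X,Z)$ of the coordinate maps satisfy
$$a^*b=k,\qquad a^*h_nb=[\eta,\xi_n]=k_n.$$

**Step 2: dilating one $h_n$.** Let $W=Z\times Z\times I$ carry the product of the law of $(\zeta,\zeta_n)$ with Lebesgue measure. Call its first two coordinates $z,z'$. The conditional laws on $W$ given $z$ are atomless.

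Identify $W$ with a Borel subset of $[0,1]$, and let $V(\omega)$ be the value at $\omega$ of the conditional distribution function given $z(\omega)$. Then $V$ is uniform and independent of $z$. Moreover, the conditional quantile function recovers $\omega$ from $(z,V)$ almost surely. This is Rokhlin's independent complement.

Thus $J_{(z,V)}\in M(Z\times I,W)$ is unitary. Construct $V'$ from $z'$ in the same way, and put
$$u_n=J_{(z,V)}^*J_{(z',V')}\in\mathrm{Aut}(Z\times I).$$
The compression of $u_n$ to $L^2(Z)$ is $J_z^*J_{z'}=h_n$.

**Step 3: a separate coordinate for each $n$.** Let $\Omega=Z\times I^{\mathbb N}$. Let $g_n$ act as $u_n$ on $Z$ and the $n$-th copy of $I$, and as the identity on the other factors.

Let $f\in L^2(Z)$, and let $\varphi\in L^2(I^{\mathbb N})$ depend on the first $m$ coordinates. For $n>m$,
$$\langle g_n(f\otimes\varphi),f\otimes\varphi\rangle=\langle h_nf,f\rangle\,\|\varphi\|^2\to\|f\otimes\varphi\|^2.$$
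These vectors span a dense subspace and the $g_n$ are unitary, so $g_n\to1$. If $C\in M(Z,\Omega)$ is the inclusion, then $C^*g_nC=h_n$. Take $A=Ca$ and $B=Cb$. ∎

## 5. Proof of Theorem A

**(a)⇒(b).** The orbit $O(x)$ is a continuous image of $M(X,I)$, which is separable and metrizable in the strong\* topology.

**(b)⇒(c).** A discrete subspace of a space with a countable network is countable. This does not use metrizability.

**(c)⇒(b), when $F(I)$ is metrizable.** By Proposition 5, the union of the countably many separable sets $\Phi_{m,l}(M(X,I))$ is dense in $O(x)$. So $O(x)$ is separable and metrizable, and has a countable base.

**(b)⇒(a).** Since $M(X,Y)$ is metrizable, it suffices to consider a strong\* convergent sequence $k_n\to k$. Take $\Omega,A,B,g_n$ from Proposition 6. The space $O_\Omega(x)$ is regular and has a countable network. Define
$$\Theta:\mathrm{Aut}(\Omega)\to O_\Omega(x),\qquad \Theta(u)=uBx.$$

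*The map $\Theta$ is Borel.* A space with a countable network is hereditarily Lindelöf. By regularity, each open $U\subseteq O_\Omega(x)$ is therefore a countable union of open sets $U_j$ with $\overline{U_j}\subseteq U$. If Borel maps $f_n$ into $O_\Omega(x)$ converge pointwise to $f$, then
$$f^{-1}(U)=\bigcup_j\bigcup_m\bigcap_{n\ge m}f_n^{-1}(U_j),$$
so $f$ is Borel. Since $x$ is thin, we can apply this twice to the maps of Proposition 5.

*The restriction of $\Theta$ to some comeagre set is continuous.* By regularity, the closures of the members of a network form a network. So $O_\Omega(x)$ has a countable network of closed sets $C_i$. Each Borel set $\Theta^{-1}(C_i)$ differs from an open set by a meagre set. Let $R$ be the complement of the union of these meagre sets. Every $\Theta^{-1}(C_i)\cap R$ is relatively open in $R$, so $\Theta|_R$ is continuous.

We finish with Banach's classical translation argument; compare [Ke, §9]. By the Baire category theorem, there is
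$$u\in R\cap\bigcap_nRg_n^{-1}.$$
Then $ug_n\to u$ within $R$, so $ug_nBx\to uBx$. Applying the continuous map $F(A^*u^{-1})$ gives $k_nx\to kx$.

The last assertion of the theorem follows because, in a metrizable space, the cardinality of a discrete subspace is at most the density of the space. ∎

## 6. Proof of Theorem B

The implications (a)⇒(b)⇒(c)⇒(d) are immediate. Theorem A gives the equivalence of (b), (e) and (f). It remains to prove (d)⇒(a).

**Step 1: we may assume that every $F(k)$ is 1-Lipschitz.** Let $L(k)$ be the Lipschitz constant of $F(k)$. We claim that
$$C=\sup\{L(k):k\in M(I,I)\}<\infty.$$
Otherwise choose $k_n\in M(I,I)$ with $L(k_n)\ge n!$ for $n\ge0$. On $I^{\{0,1,2,\dots\}}$, let $K=\bigotimes_nk_n$ be the operator of the product coupling. Let $S$ be composition with the shift, and let $J$ be the operator of the zeroth coordinate. Then $S^nJ$ is the operator of the $n$-th coordinate, so $k_n=J^*S^{*n}KS^nJ$. Hence, for all $n$,
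$$n!\le L(J^*)L(K)L(J)\,\big(L(S^*)L(S)\big)^n,$$
which is impossible.

On $F(X)$ define
$$d'(x,y)=\sup_{k\in M(X,I)}d(kx,ky).$$
Writing $k=(kJ_X^*)J_X$ gives $d'\le C\,L(J_X)\,d$. Writing $1=J_X^*J_X$ gives $d\le L(J_X^*)\,d'$. So $d'$ is an equivalent metric, and every $F(k)$ is 1-Lipschitz for it. Replace $d$ by $d'$. Each $F(J_\xi)$ is now an isometry, because it has a 1-Lipschitz left inverse.

**Step 2: reduction to a finite space.** Let $k_n\to k$ strongly in $M(X,Y)$, and let $x\in F(X)$. We must show that $k_nx\to kx$.

Replacing $(k_n,k,x)$ by $(k_nJ_X^*,kJ_X^*,J_Xx)$, we may assume $X=I$. By (d) and Step 1, it suffices to treat the points $D_mx$. Write $D_m=jj^*$, where $j\in M(P,I)$ and $P$ is finite. Replacing the data by $(k_nj,kj,j^*x)$, we may assume that $X=(P,p)$ is finite.

For $P$-valued variables $\xi,\xi'$ with joint law $\gamma$, put
$$\rho(\gamma)=d(J_\xi x,J_{\xi'}x).$$
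This depends only on $\gamma$. Indeed, both operators factor through $J_{(\xi,\xi')}$, defined on $(P\times P,\gamma)$, and this operator acts isometrically.

Lemma 2 gives $k=J_\eta^*J_\xi$ and $k_n=J_\eta^*J_{\xi_n}$ with $\mathbb P(\xi_n\ne\xi)\to0$. If $\gamma_n$ is the law of $(\xi,\xi_n)$, then $d(k_nx,kx)\le\rho(\gamma_n)$. It therefore suffices to show that $\rho(\gamma)\to0$ as $\gamma$ tends to the diagonal coupling $\Delta$.

**Step 3: there are couplings $\beta$ with positive entries and arbitrarily small $\rho(\beta)$.** Define a $P$-valued variable $\pi$ on $I$ by dividing each interval $(2^{-r-1},2^{-r}]$, $r\ge0$, in the proportions $p(a)$, $a\in P$. Put $y=J_\pi x$.

Choose a dyadic interval of length $2^{-m}$ uniformly at random, and then choose $t,t'$ independently and uniformly in it. Let $\beta_m$ be the law of $(\pi(t),\pi(t'))$. The contribution of the interval $[0,2^{-m}]$ shows that $\beta_m\ge2^{-m}\,p\otimes p$. Since $J_tD_m=J_{t'}D_m$, condition (d) gives
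$$\rho(\beta_m)=d(J_ty,J_{t'}y)\le2\,d(y,D_my)\to0.$$

**Step 4: if $\beta$ has positive entries, then $\rho(\gamma)\le2\rho(\beta)$ for all $\gamma$ near $\Delta$.** Define $\nu$ on $P^3$ by
$$\nu(a,b,c)=\begin{cases}\gamma(a,b)\,p(c),&a\ne b,\\[2pt] \beta(a,c)-\big(p(a)-\gamma(a,a)\big)\,p(c),&a=b.\end{cases}$$
For $\gamma$ near $\Delta$, all these numbers are nonnegative. The $(1,2)$-marginal of $\nu$ is $\gamma$, and its $(1,3)$- and $(2,3)$-marginals both equal $\beta$. The triangle inequality in $F(P^3,\nu)$ gives the claim.

Steps 3 and 4 show that $\rho(\gamma)\to0$ as $\gamma\to\Delta$. ∎

## 7. Proof of Theorem C

Lemma 1 holds in $\mathbf M_{\rm all}$ with the same proof. A probability space with separable $L^2$ is isomorphic in $\mathbf M_{\rm all}$ to a standard one.

Call $x\in F(X)$ *countably supported* if $x=E_{\mathcal B}x$ for some countably generated $\mathcal B$. Equivalently, $x=jx_0$ for some standard $X_0$, some $x_0\in F(X_0)$ and some $j\in M(X_0,X)$. For the equivalence, note that $E_{\mathcal B}$ factors through $(X,\mathcal B)$, and that the range of such a $j$ is separable.

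The second description shows that Markov operators preserve countable support. The first shows that the countably supported points form a closed subset of the metrizable space $F(X)$: for a convergent sequence, take the join of the corresponding σ-algebras.

**Necessity.** Suppose $F$ is enriched. Then $E_{\mathcal B}x\to x$ along the net of countably generated $\mathcal B$, so $x$ is countably supported. Write $x=jx_0$ as above. Then $O_Y(x)\subseteq O_Y(x_0)$, and the latter is a continuous image of $M(X_0,Y)$. Evaluating $k$ and $k^*$ on dense sets of vectors shows that $M(X_0,Y)$ has strong\* weight at most $w(Y)$. Since $F(Y)$ is metrizable, $\operatorname{dens}O_Y(x)\le w(Y)$.

**Sufficiency.** Assume the density bound. By Theorem A, the restriction of $F$ to $\mathbf M$ is enriched.

*Step 1: every point is countably supported.* The argument follows the familiar way of counting types along a tree in stability theory.

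By Maharam's theorem [Ma], the measure algebra of any probability space embeds in that of some $I^\kappa$. So every object is a retract of some $I^\kappa$, and it suffices to treat $x\in F(I^\kappa)$. We use induction on the cardinal $\kappa$. The countable case is trivial.

Let $\kappa$ be uncountable. For $\alpha<\kappa$, let $E_\alpha$ be conditional expectation on the coordinates below $\alpha$. By induction, every $E_\alpha x$ is countably supported. Suppose $x$ is not. Then some open $U\ni x$ contains no $E_\alpha x$.

Let $\theta=\operatorname{cf}\kappa$, and split $\kappa$ into consecutive nonempty intervals $L_i$, $i<\theta$. Choose a strong limit cardinal $\lambda\ge\kappa$ of cofinality $\theta$. Then $\lambda^{<\theta}=\lambda$, while $\lambda^\theta>\lambda$ by König's theorem. Let $T$ be the tree of sequences in $\lambda$ of length less than $\theta$, and put
$$\Omega=\prod_{s\in T}I^{L_{\operatorname{length}(s)}}.$$
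Then $w(\Omega)=\lambda$.

Each $\sigma:\theta\to\lambda$ defines an $I^\kappa$-valued variable $\xi_\sigma(\omega)=(\omega_{\sigma|i})_{i<\theta}$. If $\sigma$ and $\tau$ first differ at $i$, then $\xi_\sigma$ and $\xi_\tau$ share the blocks $L_j$, $j\le i$, and their remaining blocks are independent. Hence $[\xi_\sigma,\xi_\tau]=E_\alpha$ for some $\alpha<\kappa$. By Lemma 1, $O_\Omega(x)$ has a discrete subspace of cardinality $\lambda^\theta>w(\Omega)$. This contradicts the density bound.

*Step 2: continuity.* Right composition with a fixed operator is strong\*-continuous. By Step 1 we may therefore assume that $x\in F(X)$ with $X$ standard. Suppose that the orbit map is discontinuous at $k\in M(X,Y)$. Then there is an open $U\ni kx$ such that $k$ lies in the closure of $H=\{l:lx\notin U\}$.

Fix a dense sequence $(f_i)$ in $L^2(X)$. We choose $l_n\in H$ recursively. First choose a countably generated σ-algebra $\mathcal B_n$ on $Y$, containing the earlier ones, such that $L^2(\mathcal B_n)$ contains the ranges of $k,l_1,\dots,l_{n-1}$. Next choose a dense sequence $(g_{n,i})_i$ in $L^2(\mathcal B_n)$. Finally choose $l_n\in H$ with
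$$\|(l_n-k)f_i\|+\|(l_n-k)^*g_{m,i}\|<1/n\qquad(i,m\le n).$$

Let $Y_0=(Y,\bigvee_n\mathcal B_n)$, with inclusion $J\in M(Y_0,Y)$. Then $J^*l_n\to J^*k$ strong\*, and $Y_0$ is isomorphic to a standard space. Therefore
$$l_nx=JJ^*l_nx\to JJ^*kx=kx.$$
This contradicts $l_n\in H$. ∎

## 8. Consequences

A *martingale* along an increasing net $(\mathcal B_i)$ is a net $(x_i)$ in $F(X)$ with $x_i=E_{\mathcal B_i}x_j$ for $i\le j$.

**Corollary 7.** *Let $F:\mathbf M\to\mathbf{Ban}$ be any functor whose orbits have density less than $\mathfrak c$. A martingale converges in norm if and only if it has a weak cluster point. In particular, for any functor with $F(I)$ separable and reflexive, every bounded martingale converges in norm.*

*Proof.* Let $x$ be a weak cluster point. The net $(E_{\mathcal B_i}x_j)_j$ is eventually equal to $x_i$, so $x_i=E_{\mathcal B_i}x$. Theorem B gives norm convergence. The converse is trivial. For the last statement, $F(X)$ is a linear retract of $F(I)$ and hence reflexive. So bounded nets in $F(X)$ have weak cluster points. ∎

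**Corollary 8.** *Give each $M(X,Y)$ in $\mathbf M$ a separable metrizable topology $\tau$, in such a way that composition is separately continuous. Then $\tau$ lies between the weak operator topology and the strong\* topology. If composition is jointly continuous and the adjoint is continuous, then $\tau$ is the strong\* topology.*

*Proof.* Apply Theorem A to the functor $(M(X,-),\tau)$ at the point $1_X$. This shows that $\tau$ is coarser than the strong\* topology. For finite $P,Q$, the space $M(P,Q)$ is strong\* compact, so the two topologies agree on it. Compressing to finite partitions now shows that each function $k\mapsto\langle k1_A,1_B\rangle$ is $\tau$-continuous. So $\tau$ is finer than the weak operator topology.

Under the additional assumptions, let $k_n\to k$ in $\tau$. Then $k_n\to k$ and $k_n^*k_n\to k^*k$ weakly. Hence $\|k_nf\|\to\|kf\|$ for all $f$, and $k_n\to k$ strongly. The same argument applies to the adjoints. ∎

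## 9. Sharpness

**Example 9. The bound $\mathfrak c$ is optimal, and the downward theorem does not imply the upward one.**

Let $H(X)$ be the Hilbert space with orthonormal basis $(e_A)$ indexed by the measure algebra of $X$. Put $H(k)e_A=e_B$ if $k1_A=1_B$. Put $H(k)e_A=0$ if $k1_A$ is not an indicator.

A function $0\le f\le1$ is an indicator exactly when $\|f\|_2^2=\int f$. Markov operators preserve integrals and contract $L^2$ norms. So if $k1_A$ is not an indicator, neither is $lk1_A$. This proves functoriality.

Also, $k1_A=1_B$ holds exactly when $\langle k1_A,1_B\rangle$ equals both the measure of $A$ and the measure of $B$. This is equivalent to $k^*1_B=1_A$. Thus $H(k)$ is a partial isometry, and $H(k^*)=H(k)^*$.

The operator $H(E_{\mathcal B})$ is the projection onto the closed span of the $e_A$ with $A\in\mathcal B$ modulo null sets. Testing on basis vectors shows that the downward theorem holds for all nets. However, $H(D_m)e_{[0,1/3]}=0$ for every $m$, so the upward theorem fails. The density of $H(I)$ is exactly $\mathfrak c$.

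The functor $L^\infty$ also fails condition (d) of Theorem B, at $1_{[0,1/3]}$. The endpoint $n=\infty$ must therefore be omitted from [PV, Theorem 5.3].

**Example 10. Theorem A needs the two-sided topology.**

Let $X=I^{\mathbb N}$, and let $F=M(X,-)$ with the strong\* topology. Its values are separable and metrizable. The automorphisms induced by
$$(t_1,t_2,\dots)\mapsto(t_2,\dots,t_n,t_1,t_{n+1},\dots)$$
converge strongly to the shift operator $S$. Their adjoints are isometries and $S^*$ is not, so they do not converge strong\*. Hence $k\mapsto k1_X$ is not continuous for the strong operator topology.

**Example 11. Metrizability is needed for (c)⇒(a) in Theorem A.**

Let $R\subseteq\mathrm{Aut}(I)$ consist of the rotations by $1/n$, $n\ge3$. The closures of $R$ and $R^*$ meet only at $1$. Choose a metric $d$ for the strong\* topology on $M(I,I)$ that is invariant under adjoints. Put $\varphi(1)=0$ and
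$$\varphi(k)=\max\Big\{0,\ \frac{d(k,R^*)-d(k,R)}{d(k,R^*)+d(k,R)}\Big\}\qquad(k\ne1).$$
Then $\varphi$ is continuous away from $1$, equals $1$ on $R$, and satisfies $\varphi(k)\varphi(k^*)=0$.

Give $F(Y)=M(I,Y)$ the topology generated by the strong\* topology and the functions $K\mapsto\varphi(lK)$, $l\in M(Y,I)$. With left composition, this is a functor with completely regular values. It is not enriched at $1_I$, because $\varphi$ is discontinuous there.

If $lK=1$, then $\langle Kf,l^*f\rangle=\|f\|^2$ for all $f$, which forces $l=K^*$. So each neighbourhood of $K$ contains a set
$$V\cap\{K':\varphi(K^*K')=0\},$$
where $V\ni K$ belongs to a fixed countable strong\* base.

In an uncountable discrete subspace, two points $K\ne K'$ would have isolating neighbourhoods with the same $V$. Then both $\varphi(K^*K')$ and $\varphi(K'^*K)$ would be positive, which is impossible. So every point is thin, although $F$ is not enriched. By Lemma 3, $D_mx\to x$ for all $x\in F(I)$. Hence the implication (d)⇒(b) of Theorem B also fails for general regular values.
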